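\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{theom}{Theorem}
\renewcommand{\thetheom}{\Alph{theom}}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\Q}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Dv}{D_{\mathrm{vol}}}
\newcommand{\Dr}{D_{\mathrm{rad}}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The Second Beurling and Malliavin Theorem]{The Second Beurling and Malliavin Theorem for generic frequencies in several dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

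\begin{abstract}
We extend the theorem of Beurling and Malliavin on the radius of completeness to $\R^d$. The frequencies are obtained from a separated set by moving each point at random in a ball of an arbitrarily small fixed radius. Suppose that the set has a radial density profile. Then, almost surely, the exponentials are complete in $L^2(K)$ if $|K|<D$, and they are minimal and incomplete if $|K|>D$. Here $D$ is the Beurling and Malliavin density of the profile and $K$ is any Jordan measurable set. For an arbitrary separated set the same holds with a lower and an upper density, both defined through the multiplier problem, and the radius of completeness vanishes exactly when the upper density does. Without the perturbation both halves of the theorem fail. The proof combines an estimate for random Gram determinants with a general position lemma for polynomial interpolation.
\end{abstract}

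\maketitle

\section{Introduction}

For a countable set $\Lambda\subset\R^d$ put $\E(\Lambda):=\{e^{2\pi i\lambda\cdot\xi}\}_{\lambda\in\Lambda}$, and for a bounded set $S$ put $\br S:=1+\sup_{x\in S}|x|$. The completeness problem on an interval was solved in~\cite{BM67}, see also~\cite{Koosis}. The solution is known as the Second Beurling and Malliavin (BM) Theorem.

\begin{theom}[A. Beurling and P. Malliavin]\label{A}
Let $\Lambda\subset\R$ be locally finite. Let $D$ be the supremum of the numbers $a$ for which there are disjoint intervals $I_k$ with
$$\#(\Lambda\cap I_k)\ge a|I_k|,\qquad \sum_k\Bigl(\frac{|I_k|}{\br{I_k}}\Bigr)^2=\infty .$$
Then $\E(\Lambda)$ is complete in $L^2(I)$ for intervals $I$ with $|I|<D$, and incomplete for those with $|I|>D$.
\end{theom}

\begin{rem}
In any dimension, the \emph{radius of completeness} $R(\Lambda)$ is the supremum of those $\sigma$ for which $\E(\Lambda)$ is complete in $L^2(B(0,\sigma))$. The supremum of the empty set is taken to be zero.
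\end{rem}

Theorem~\ref{A} is the principal application of the First BM Theorem, the multiplier theorem of~\cite{BM62}. L. H\"ormander~\cite{Hor} pointed out in 1968 that the results of~\cite{BM62} had no counterpart in several variables. Multiplier theorems in $\R^d$ have now been proved by A. Cohen~\cite{Cohen} and I. Vasilyev~\cite{Vas}, with further work by A. Bergman~\cite{Berg} and L. Wei~\cite{Wei}. We shall use the radial one. Let $\B_\sigma$ be the class of functions $F$ such that $|F|\le1$ on $\R^d$ and the spectrum of $F$ lies in the closed ball $\overline B(0,\sigma)$.

\begin{theom}[\cite{BM62} for $d=1$, \cite{Vas} for $d\ge2$]\label{B}
Let $\Omega:[0,\infty)\to[0,\infty)$ be Lipschitz, with $\int_0^\infty\Omega(t)(1+t^2)^{-1}dt<\infty$. Then for every $\sigma>0$ there is a nonzero $F\in\B_\sigma$ such that $|F(x)|\le e^{-\Omega(|x|)}$ on $\R^d$.
\end{theom}

We are not aware of any version of Theorem~\ref{A} for $d\ge2$. Landau's density conditions~\cite{L67} hold in all dimensions, but they concern frames and Riesz sequences. Special sets whose exponentials are complete on large classes of domains are constructed in~\cite{L64,Ul,OU,BFLT}. Random frequencies on the line were studied by K. Seip and A. Ulanovskii~\cite{SU}, by G. Chistyakov and Yu. Lyubarskii~\cite{CL} and by S. Ghosh~\cite{Gh}. For random sets in the Bargmann--Fock space see~\cite{CLP,BS}.

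There is a simple obstacle. Completeness of $\E(\Lambda)$ in $L^2(K)$ means that no nonzero $f\in L^2(\R^d)$ with spectrum in $K$ vanishes on $\Lambda$. For $d\ge2$ such functions vanish on hypersurfaces, and no density can determine $R(\Lambda)$ for all $\Lambda$. Here are two examples in the plane.
\begin{itemize}
\item[---] The lattice $\Z\times\eps\Z$ has density $1/\eps$. It lies in the zero set of $\sin\pi x_1$, so its radius of completeness is at most $1/2$.
\item[---] The set $\{(n,e^{-|n|}):n\in\Z\}$ has density zero, yet its radius of completeness is at least $1/2$. Indeed, suppose that $f\ne0$ vanishes on it and has spectrum in $B(0,\sigma)$ with $\sigma<1/2$. Let $g$ be the first of the functions $\partial_2^jf(\cdot,0)$ that is not zero. By Taylor's formula $|g(n)|\le Ce^{-|n|}$, so the $1$-periodization of $\widehat g$ is real analytic. It vanishes near $1/2$, hence $g=0$, a contradiction. (Exponentially small perturbations are used in a similar way in~\cite{OU}.)
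\end{itemize}

\medskip
We show that an arbitrarily small random displacement of the points removes this obstacle. From now on $\Lambda\subset\R^d$ is a separated set and $\eta$ is any number with
$$0<\eta\le\tfrac14\inf\{|\lambda-\mu|:\lambda,\mu\in\Lambda,\ \lambda\ne\mu\}.$$
The random points $X_\lambda$, $\lambda\in\Lambda$, are independent, and $X_\lambda$ is uniformly distributed in $B(\lambda,\eta)$. We write $X:=\{X_\lambda\}_{\lambda\in\Lambda}$. Cubes are half-open with sides parallel to the axes, and $\ell(Q)$ is the side length of $Q$. A set is Jordan measurable if it is bounded and its boundary has measure zero.

We say that $\Lambda$ has the \emph{radial profile} $\rho$, where $\rho:[0,\infty)\to[0,\infty)$ is bounded and measurable, if
\begin{equation}\label{profile}
\#(\Lambda\cap Q)=\int_Q\rho(|x|)\,dx+o(|Q|)\quad\text{as }\ell(Q)\to\infty,
\end{equation}
uniformly in the position of $Q$. Let $D(\rho)$ be the supremum of the numbers $a$ for which there are disjoint intervals $I_k\subset[0,\infty)$ with
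$$\int_{I_k}\rho\ge a|I_k|,\qquad\sum_k\Bigl(\frac{|I_k|}{\br{I_k}}\Bigr)^2=\infty .$$
This is the density of Theorem~\ref{A}, computed for the measure $\rho(t)dt$. Our first result is an exact formula.

\begin{theorem}\label{T1}
Let $\Lambda\subset\R^d$ be a separated set with radial profile $\rho$. Almost surely, for all Jordan measurable sets $K\subset\R^d$,
\begin{itemize}
\item[---] $\E(X)$ is complete in $L^2(K)$ if $|K|<D(\rho)$,
\item[---] $\E(X)$ is minimal and incomplete in $L^2(K)$ if $|K|>D(\rho)$.
\end{itemize}
In particular $R(X)=(D(\rho)/v_d)^{1/d}$, where $v_d$ is the volume of the unit ball.
\end{theorem}

\begin{rem}
The threshold depends neither on $\eta$ nor on the shape of $K$. It is not given by the asymptotic density or by the uniform densities of $\Lambda$. For instance, let $\rho=\rho_1$ on the intervals $[2^k,2^k(1+k^{-\beta})]$, $k\ge1$, and $\rho=\rho_0<\rho_1$ elsewhere. Then $D(\rho)=\rho_1$ for $0<\beta\le1/2$, and $D(\rho)=\rho_0$ for $\beta>1/2$. The asymptotic and the uniform densities do not depend on $\beta$.
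\end{rem}

\medskip
Our second result makes no assumption on the distribution of $\Lambda$. It reduces the completeness problem to the multiplier problem, in the spirit of the classical proof of Theorem~\ref{A}.

\begin{defin}
A family $\Q$ of cubes is \emph{short} if for every $\sigma>0$ there is a nonzero $F\in\B_\sigma$ such that $|F|\le e^{-\ell(Q)}$ on each $Q\in\Q$. It is \emph{long} if there are no $\sigma,c>0$ and no nonzero $F\in\B_\sigma$ such that
$$\bigl|\{x\in Q:|F(x)|\le e^{-c\ell(Q)}\}\bigr|\ge c|Q|\quad\text{for all }Q\in\Q .$$
A cube $Q$ is \emph{$a$-heavy} if $\#(\Lambda\cap Q)\ge a|Q|$, and $\Q_a$ is the family of all $a$-heavy cubes. We put
$$D_*:=\sup\{a>0:\Q_a\text{ is long}\},\qquad D^*:=\inf\{a>0:\Q_a\text{ is short}\}.$$
\end{defin}

We also need two purely geometric densities. The \emph{shadow} of a cube $Q$ is the interval $\{|x|:x\in Q\}$.
\begin{itemize}
\item[---] $\Dv$ is the supremum of those $a$ for which $\Q_a$ contains disjoint cubes $Q_k$ with $\sum_k(\ell(Q_k)/\br{Q_k})^{d+1}=\infty$.
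\item[---] $\Dr$ is the supremum of those $a$ for which $\Q_a$ contains cubes $Q_k$ with disjoint shadows and $\sum_k(\ell(Q_k)/\br{Q_k})^{2}=\infty$.
\end{itemize}
For $d=1$ both are equal to the density of Theorem~\ref{A}.

\begin{theorem}\label{T2}
Let $\Lambda\subset\R^d$ be any separated set. Almost surely the following statements hold for all Jordan measurable sets $K$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $|K|<D_*$, then $\E(X)$ is complete in $L^2(K)$.
\item If $|K|>D^*$, then $\E(X)$ is minimal and incomplete in $L^2(K)$.
\item $R(X)=0$ if and only if $D^*=0$.
\end{enumerate}
Moreover,
\begin{equation}\label{chain}
\Dv\le D_*\le D^*\le\Dr .
\end{equation}
\end{theorem}

Thus the threshold is determined whenever $\Dv=\Dr$. This is the case in Theorem~\ref{T1}. It is also the case if \eqref{profile} holds with $\varrho(x/|x|)$ in place of $\rho(|x|)$, where $\varrho$ is continuous on the sphere; both densities are then equal to $\max\varrho$. Theorem~\ref{B} is used only to obtain the last inequality in \eqref{chain} and to dispose of small cubes. Any other multiplier theorem can be inserted in its place to bound $D^*$.

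\medskip
The main part of the work is a local interpolation result. Dilating $\Lambda$ by $1/\eta$ and $K$ by $\eta$ multiplies $|K|$ and all the densities by $\eta^d$, so \emph{we assume from now on that $\eta=1$}. We write $PW_K$ for the space of functions in $L^2(\R^d)$ with spectrum in $K$, and $Q(x,r)$ for the cube with center $x$ and side $r$.

\begin{prop}\label{P}
Let $K$ be Jordan measurable and let $0<a<|K|$. There are $\delta\in(0,1)$ and $r_0$ with the following property. Let $\mu\in\Lambda$ and $r\ge r_0$, and suppose that $Q=Q(\mu,r)$ contains no $a$-heavy cube of side at least $\delta r$. Then with probability at least $1-2r^{-4d}$ there is $h\in PW_K$ such that
$$h(X_\mu)=1,\qquad\sum_{\lambda\in\Lambda\setminus\{\mu\}}|h(X_\lambda)|\le\frac12,\qquad\|h\|_{L^2(Q)}\le e^r,\qquad\|h\|_{L^2(\R^d\setminus Q)}\le1 .$$
\end{prop}

Nothing is assumed about smaller cubes, where the density may well exceed $|K|$. It is essential that the exponent in the bound $e^r$ is linear in $r$. An extra factor $\log r$ would change the convergence condition in the definition of the density.

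The proofs consist of the following steps.
\begin{itemize}
\item[---] We reveal the points in a cube one at a time and follow a regularized Gram determinant. If it grows more slowly than the number of points suggests, then the functions that are small at these points are exponentially small on a fixed portion of the cube (Lemma~\ref{exposure}). This happens in every large heavy cube, and it gives completeness.
\item[---] In a cube without large heavy subcubes we apply the same lemma at finitely many levels of precision. A trace identity then shows that most of the points can be interpolated cheaply (Lemma~\ref{most}).
\item[---] The set of the remaining points depends on the perturbation. We therefore prove that \emph{every} small fraction of the points lies in the zero set of a polynomial of small degree and moderate size (Lemma~\ref{position}).
\item[---] A multiplier absorbs the factors $e^r$, and a Neumann series glues the local solutions together.
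\end{itemize}
Some of the tools are borrowed. Counting the dimension of bandlimited functions on a cube goes back to Landau~\cite{L67}. The one-step formula \eqref{step} for a log-determinant is standard in statistics, see e.g.~\cite{SKKS}. Lemma~\ref{select} is the maximal volume principle, see~\cite{GT}. Formula \eqref{extra} imitates the classical fact that a finite set which is interpolated in degree $m$ is cut out by polynomials of degree $m+1$.

\medskip
Several questions are left open. We do not claim that $D_*=D^*$ for all $\Lambda$, and Theorem~\ref{T2} does not decide the range $D_*\le|K|\le D^*$. Also, Theorem~\ref{A} does not require separation, while our proof of Lemma~\ref{position} does.

Section~\ref{prelim} contains the deterministic tools. In Section~\ref{main} we prove Proposition~\ref{P} and statements (i)--(iii) of Theorem~\ref{T2}. In the Appendix we prove \eqref{chain} and deduce Theorem~\ref{T1}.

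\section{Preliminaries}\label{prelim}

We use the Fourier transform $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. A function $f\in PW_K$ satisfies $\|f\|_\infty\le|K|^{1/2}\|f\|_2$. A function $F\in\B_\sigma$ is entire, and $|F(x+iy)|\le e^{2\pi\sigma|y|}$. In particular, a product of nonzero bandlimited functions is nonzero.

The letters $c,C$ denote positive constants that may depend on $d$ and on the fixed parameters of a statement, but not on the cube under consideration. The cube $MQ$ has the same center as $Q$ and side $M\ell(Q)$. Since $\eta=1$, the balls $B(\lambda,1)$ are disjoint, and $|X_\lambda-X_\mu|\ge2$ for $\lambda\ne\mu$. There is $C_0=C_0(d)\ge1$ such that $\#(\Lambda\cap Q)\le C_0|Q|$ whenever $\ell(Q)\ge1$.

Call a cube $Q$ \emph{small} if $\ell(Q)\le\br Q^{1/2}$. Then $\ell(Q)\le C(1+|x|)^{1/2}$ for $x\in Q$, so by Theorem~\ref{B} \emph{the family of all small cubes is short}. A family of cubes with bounded sides is short as well, since $F$ may be taken constant. A finite union of short families is short.

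We shall use the Remez inequality of Yu. Brudnyi and M. Ganzburg~\cite{BG}. If $V\subset\R^d$ is a convex body, $Z\subset V$ has positive measure and $p$ is a polynomial of degree at most $m$, then
\begin{equation}\label{remez}
\sup_V|p|\le\Bigl(\frac{4d|V|}{|Z|}\Bigr)^m\sup_Z|p| .
\end{equation}
The case of complex coefficients follows by considering $\operatorname{Re}(e^{i\phi}p)$.

Let $\psi$ be the square of the Fourier transform of a smooth even probability density supported in $B(0,1/2)$. Then $\psi\in\B_1$, $\psi(0)=1$, and $0\le\psi(x)\le(1+b|x|^2)^{-1}$ for some $b>0$. For $\eps>0$ and $r\ge1$ put
$$\psi_{\eps,r}(x):=\psi(\eps x/m)^m,\qquad m:=\lceil r\rceil .$$
Then $\psi_{\eps,r}\in\B_\eps$, $\psi_{\eps,r}(0)=1$ and $\int\psi_{\eps,r}\ge c$. With $b_\eps:=b\eps^2/4$ we have
\begin{equation}\label{peak}
\psi_{\eps,r}(x)\le(1+b_\eps|x|^2/r^2)^{-r}.
\end{equation}
For fixed $\eps,\kappa>0$ and all large $r$,
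\begin{equation}\label{tail}
(1+b_\eps|x|^2/r^2)^{-r/2}\le e^{-cr}(1+|x|)^{-2d-2}\quad\text{if }|x|\ge\kappa r .
\end{equation}
Indeed, the left-hand side is at most $(1+b_\eps\kappa^2)^{-r/4}(1+b_\eps|x|^2/r^2)^{-d-1}$.

The first lemma is a form of the two constants theorem.

\begin{lemma}\label{spread}
Let $M\ge1$ and $0<\theta\le1$. There are $\alpha,C>0$, depending only on $d,M,\theta$, with the following property. If $F\in\B_\sigma$, $t\ge0$, and $|F|\le e^{-t}$ on a subset of a cube $Q$ of measure at least $\theta|Q|$, then
$$|F|\le\exp(C\sigma\ell(Q)-\alpha t)\quad\text{on }MQ .$$
\end{lemma}

\begin{proof}
By scaling we may take $\ell(Q)=1$. Fix $x\in MQ$ and put $L:=M\sqrt d$. Integrating in polar coordinates centered at $x$, we find a unit vector $e$ such that the compact set
$$Z:=\{s\in[0,L]:|F(x+se)|\le e^{-t}\}$$
has length at least $c\theta$. The function $u(\zeta):=\log|F(x+\zeta e)|-4\pi\sigma L$ is subharmonic and nonpositive in the disc $|\zeta|\le2L$, and $u\le-t$ on $Z$.

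Let $U$ be the Green potential of the length measure on $Z$ in this disc. It is continuous, harmonic off $Z$ and zero on the boundary circle. Moreover, $U\le CL$ and $U(0)\ge|Z|\log2$. The maximum principle gives $u(0)\le-tU(0)/\sup U\le-\alpha t$.
\end{proof}

The next lemma counts the degrees of freedom of $PW_K$ on a cube, with an exponentially small error.

\begin{lemma}\label{dimension}
Let $K$ be Jordan measurable and let $\kappa>0$. There is $c>0$ such that the following holds for every cube $Q$ with sufficiently large side $\ell$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a space $W$ of functions with $\dim W\le(|K|+\kappa)\ell^d$ such that every $f\in PW_K$ is within $e^{-c\ell}\|f\|_2$ of an element of $W$, uniformly on the $1$-neighborhood of $Q$.
\item There is a subspace $V\subset PW_K$ with $\dim V\ge(|K|-\kappa)\ell^d$ such that
$$|f(x)|\le e^{-c\ell}(1+\dist(x,Q))^{-d-1}\|f\|_2\quad\text{if }f\in V\text{ and }\dist(x,\R^d\setminus Q)\le1 .$$
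\end{enumerate}
\end{lemma}

\begin{proof}
Fix a small $\eps>0$. Put $\varphi:=\psi_{\eps,\ell}/\int\psi_{\eps,\ell}$, $Q_j:=(1+j\eps)Q$ and $\chi_j:=\mathbf 1_{Q_j}*\varphi\in\B_\eps$. By \eqref{peak} and \eqref{tail},
$$1-\chi_j\le e^{-c\ell}\ \text{ on }Q_{j-1},\qquad \chi_j(x)\le e^{-c\ell}(1+\dist(x,Q_j))^{-d-1}\ \text{ off }Q_{j+1}.$$

(a) Let $L:=\ell(Q_2)$ and $w(x):=\sum_{n\in\Z^d}(f\chi_2)(x+Ln)$. This is a trigonometric polynomial with frequencies in $(\overline K+\overline B(0,\eps))\cap L^{-1}\Z^d$. If $\eps$ is small and $\ell$ is large, there are at most $(|K|+\kappa)\ell^d$ such frequencies. Since $\sum_n\chi_2(x+Ln)=1$, we have $|w-f|\le2\|f\|_\infty(1-\chi_2)$. This is exponentially small on $Q_1$.

(b) Let $L:=\ell(Q_{-3})$. Let $V$ consist of the functions $f=p\chi_{-2}$, where $p$ is a trigonometric polynomial whose frequencies $\xi\in L^{-1}\Z^d$ satisfy $\overline B(\xi,\eps)\subset K$. If $\eps$ is small and $\ell$ is large, there are at least $(|K|-\kappa)\ell^d$ such frequencies. We have $\chi_{-2}\ge1/2$ on the period cube $Q_{-3}$, so $\|p\|_\infty\le C\|p\|_{L^2(Q_{-3})}\le C\|f\|_2$. It remains to use the bound for $\chi_{-2}$ off $Q_{-1}$.
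\end{proof}

\begin{lemma}\label{select}
Suppose that the Gram matrix of vectors $v_1,\dots,v_n$ in a Hilbert space has at least $k\ge1$ eigenvalues not smaller than $s>0$. Then some $k$ of these vectors have a biorthogonal system whose norms are at most $\sqrt{n/s}$.
\end{lemma}

\begin{proof}
Choose $k$ of the vectors with the largest Gram determinant. Let $U$ be the span of any $k-1$ of the chosen vectors, and let $\tau$ be the distance from the remaining one to $U$. By maximality $\dist(v_j,U)\le\tau$ for all $j$. Hence the map $(c_j)\mapsto\sum c_jv_j$ is within $\sqrt n\,\tau$ of an operator of rank $k-1$, and so $s\le n\tau^2$. The corresponding biorthogonal vector has norm $1/\tau$.
\end{proof}

Finally, let $k_x$ be the reproducing kernel of $PW_K$, so that $\|k_x\|_2^2=|K|$. For a set $A\subset\R^d$ of $n$ points put $S_Af:=\sum_{x\in A}f(x)k_x$. Let $s_1\ge\dots\ge s_n$ be the eigenvalues of the Gram matrix of $\{k_x\}_{x\in A}$. They lie in $[0,n|K|]$, and the nonzero ones are the nonzero eigenvalues of $S_A$. For $t>0$ define
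\begin{align*}
\Phi_t(A)&:=\log\det(I+e^tS_A)=\sum_j\log(1+e^ts_j),\\
m_t(x;A)&:=\bigl((I+e^tS_A)^{-1}k_x,k_x\bigr)
=\sup\Bigl\{|f(x)|^2:\|f\|_2^2+e^t\sum_{y\in A}|f(y)|^2\le1\Bigr\},
\end{align*}
where the supremum is over $f\in PW_K$. The function $m_t(x;A)$ decreases when $t$ or $A$ increases. The formula for the determinant of a rank one perturbation gives
\begin{equation}\label{step}
\Phi_t(A\cup\{x\})=\Phi_t(A)+\log\bigl(1+e^tm_t(x;A)\bigr),\qquad x\notin A .
\end{equation}
Every finite rank operator $T$ on $PW_K$ satisfies $\int(Tk_x,k_x)dx=\operatorname{tr}T$. Therefore
\begin{equation}\label{trace}
0\le\int_{\R^d}\bigl(|K|-m_t(x;A)\bigr)dx=\sum_j\frac{e^ts_j}{1+e^ts_j}\le n .
\end{equation}

\section{Completeness theorem in several dimensions}\label{main}

For a cube $Q$ we write $A_Q:=\{X_\lambda:\lambda\in\Lambda\cap Q\}$ and $n_Q:=\#A_Q$. The first lemma is used in both halves of Theorem~\ref{T2}.

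\begin{lemma}\label{exposure}
For every $\theta>0$ there is $c_0=c_0(d,\theta)\in(0,1)$ with the following property. Let $K$ be Jordan measurable, let $t>0$, and let $Q$ be a cube with side $\ell\ge\ell_0(d,\theta)$. With probability at least $1-\exp(-c_0\ell^d)$, the inequality
\begin{equation}\label{deficit}
\Phi_t(A_Q)\le t(n_Q-\theta\ell^d)
\end{equation}
implies that
$$\bigl|\{x\in Q:m_t(x;A_Q)\le e^{-c_0t}\}\bigr|\ge c_0\ell^d .$$
\end{lemma}

\begin{proof}
Enumerate $\Lambda\cap Q$ as $\lambda_1,\dots,\lambda_n$. Put $A_j:=\{X_{\lambda_1},\dots,X_{\lambda_j}\}$, $\beta:=\min(1/2,\theta/(2C_0))$ and
$$Z_j:=\{x\in B(\lambda_j,1):m_t(x;A_{j-1})\le e^{-\beta t}\}.$$
Let $N$ be the number of indices $j$ with $X_{\lambda_j}\in Z_j$. By \eqref{step}, each of the other indices contributes at least $(1-\beta)t$ to $\Phi_t(A_Q)$. Hence $\Phi_t(A_Q)\ge t(n-N-\beta n)$, and \eqref{deficit} implies $N\ge\theta\ell^d/2$.

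Given the first $j-1$ points, the probability that $X_{\lambda_j}\in Z_j$ is $|Z_j|/v_d$. By Azuma's inequality,
$$N\le\frac1{v_d}\sum_j|Z_j|+\frac{\theta\ell^d}4$$
outside an event of probability $\exp(-\theta^2\ell^d/(32C_0))$. Thus $\sum_j|Z_j|\ge v_d\theta\ell^d/4$ if \eqref{deficit} holds. The sets $Z_j$ are disjoint, and their total measure outside $Q$ is $O(\ell^{d-1})$. On each of them $m_t(\cdot\,;A_Q)\le m_t(\cdot\,;A_{j-1})\le e^{-\beta t}$.
\end{proof}

We now interpolate at most of the points of a cube that has no large heavy part.

\begin{lemma}\label{most}
Let $K$ be Jordan measurable, $0<a<|K|$ and $\gamma,\theta\in(0,1)$. There is $\delta\in(0,1)$ with the following property. Let $Q$ be a cube with sufficiently large side $r$ that contains no $a$-heavy cube of side at least $\delta r$. Then with probability at least $1-r^{-4d}$ there are a set $\Lambda'\subset\Lambda\cap Q$ with $\#\Lambda'\ge n_Q-\theta r^d$ and functions $L_\lambda\in PW_K$, $\lambda\in\Lambda'$, such that
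$$L_\lambda(X_\lambda)=1,\qquad L_\lambda(X_{\nu})=0\ \text{ for }\nu\in\Lambda'\setminus\{\lambda\},\qquad\|L_\lambda\|_2\le e^{\gamma r}.$$
\end{lemma}

\begin{proof}
Write $n=n_Q$ and omit $A_Q$ from the notation. Let $c_0$ be given by Lemma~\ref{exposure} for $\theta/2$. Let $c_1$ be given by Lemma~\ref{dimension} for $\kappa:=(|K|-a)/2$. A small constant $\beta\in(0,1)$, depending only on $K$, $d$ and $c_0$, will be chosen below. Put
$$q:=\min\Bigl(\frac12,\frac{c_1\beta}2\Bigr),\qquad t_j:=\gamma q^jr,\qquad J:=\Bigl\lfloor\frac{16C_0}{\kappa c_0}\Bigr\rfloor+1,\qquad\delta:=\frac{\beta\gamma q^J}2 .$$
For large $r$, with probability at least $1-r^{-4d}$, the conclusion of Lemma~\ref{exposure} holds for all the levels $t_0,\dots,t_{J-1}$. We claim that in this event
\begin{equation}\label{good}
\Phi_{t}>t(n-\theta r^d/2)\quad\text{for some }t\in\{t_0,\dots,t_{J-1}\}.
\end{equation}

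Suppose not, and fix $j<J$. The set $Z:=\{x\in Q:m_{t_j}(x)\le e^{-c_0t_j}\}$ has measure at least $c_0r^d$. Divide $Q$ into equal cubes $Q'$ of side $s\in[\beta t_j/2,\beta t_j]$. Those with $|Z\cap Q'|\ge c_0|Q'|/2$ have total measure at least $c_0r^d/2$. We estimate $m_{t_j}$ and $m_{t_{j+1}}$ on such a cube $Q'$.

\emph{Upper bound at the level $t_j$.} Let $K\subset B(0,\sigma)$, and let $f$ be any function admissible in the supremum that defines $m_{t_j}$. Then $f/(1+|K|)\in\B_\sigma$, and $|f|\le e^{-c_0t_j/2}$ on $Z$. By Lemma~\ref{spread},
$$|f|\le(1+|K|)\exp(C\sigma\beta t_j-\alpha c_0t_j/2)\quad\text{on }Q'.$$
Choose $\beta$ so that $C\sigma\beta\le\alpha c_0/4$. Then $m_{t_j}\le\kappa/8$ on $Q'$ for large $r$.

\emph{Lower bound at the level $t_{j+1}$.} Let $V$ be the space of Lemma~\ref{dimension}(b) for the cube $Q'$. Since $s\ge\delta r$, the cube $Q'$ is not $a$-heavy. So the subspace $V_0\subset V$ of the functions that vanish on $A_{Q'}$ has dimension at least $\kappa s^d$. All the other points of $A_Q$ are within distance $1$ of the complement of $Q'$, and $t_{j+1}\le c_1s$. Hence for $f\in V_0$ and large $r$,
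$$e^{t_{j+1}}\sum_{y\in A_Q}|f(y)|^2\le Cs^de^{-c_1s}\|f\|_2^2\le\|f\|_2^2,\qquad\int_{Q'}|f|^2\ge\frac12\|f\|_2^2 .$$
If $\{f_i\}$ is an orthonormal basis of $V_0$, the first inequality gives $m_{t_{j+1}}\ge\frac12\sum_i|f_i|^2$. The second one then gives $\int_{Q'}m_{t_{j+1}}\ge\kappa|Q'|/4$.

Since $m_{t_{j+1}}\ge m_{t_j}$ everywhere, we conclude that
$$\int_{\R^d}(m_{t_{j+1}}-m_{t_j})\ge\frac{\kappa c_0r^d}{16}.$$
By \eqref{trace}, the sum of these integrals over $j<J$ is at most $n\le C_0r^d$. This contradicts the choice of $J$ and proves \eqref{good}.

Take $t$ as in \eqref{good}, and let $k$ be the number of eigenvalues $s_i\ge e^{-t}$. Then
$$\Phi_t\le k\log(1+e^tn|K|)+n\log2\le kt+Cr^d\log r .$$
Since $t\ge\gamma q^Jr$, we get $k\ge n-\theta r^d$ for large $r$. If $k=0$, we take $\Lambda'=\varnothing$. Otherwise Lemma~\ref{select}, applied to the kernels $k_{X_\lambda}$, gives $\Lambda'$ and the functions $L_\lambda$, with $\|L_\lambda\|_2\le\sqrt n\,e^{t/2}\le e^{\gamma r}$.
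\end{proof}

The set $\Lambda'$ is random, and we know nothing about the geometry of its complement. For this reason the next lemma treats all subsets at once. For $\lambda\ne\mu$ we use the affine function
$$w_{\lambda,\mu}(y):=\frac{(y-X_\mu)\cdot(X_\lambda-X_\mu)}{|X_\lambda-X_\mu|^2}.$$
It is equal to $0$ at $X_\mu$ and to $1$ at $X_\lambda$, and $|w_{\lambda,\mu}(y)|\le|y-X_\mu|$.

\begin{lemma}\label{position}
For every $\gamma\in(0,1)$ there is $\theta\in(0,1)$ with the following property. Let $Q$ be a cube with sufficiently large side $r$. With probability at least $1-r^{-4d}$, for every $\Gamma\subset\Lambda\cap Q$ with $\#\Gamma\le\theta r^d$ and every $\mu\in(\Lambda\cap Q)\setminus\Gamma$ there is a polynomial $P$ such that
$$P(X_\mu)=1,\qquad P(X_\lambda)=0\ \text{ for }\lambda\in\Gamma,\qquad\deg P\le\gamma r,\qquad\sup_{2Q}|P|\le e^{\gamma r}.$$
\end{lemma}

\begin{proof}
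The constants in this proof depend only on $d$. Put $N:=C_0r^d$ and $u_n:=\log(eN/n)\ge1$ for $1\le n\le N$. Call a set $\Gamma\subset\Lambda\cap Q$ of $n$ points \emph{regular} if it contains a subset $\Gamma'$ with $\#\Gamma'\ge n/8$ such that the points $X_\lambda$, $\lambda\in\Gamma'$, have Lagrange interpolation polynomials $p_\lambda$ with
$$\deg p_\lambda\le Cn^{1/d},\qquad\sup_{2Q}|p_\lambda|\le\exp(Cn^{1/d}u_n).$$

\emph{Step 1. With probability at least $1-r^{-4d}$, all nonempty subsets are regular.} Fix $\Gamma$ with $n$ points. Let $m$ be the least positive integer such that the space $H$ of polynomials of degree at most $m$ has dimension at least $n$. Then $m\le Cn^{1/d}$ and $n\le e^{Cm}$. Give $H$ the $L^2$ norm of the normalized Lebesgue measure on $2Q$. A unit vector $p\in H$ satisfies $|p|\le\sqrt2$ on at least half of $2Q$, so by \eqref{remez}
\begin{equation}\label{unit}
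1\le\sup_{2Q}|p|\le e^{Cm}.
\end{equation}

We reveal $\lceil n/2\rceil$ of the points $X_\lambda$, $\lambda\in\Gamma$, one at a time, choosing the order as we go. Before each step we pick, in a measurable way, a unit vector $p\in H$ that vanishes at the points already revealed. By \eqref{remez} and \eqref{unit}, the set
$$Z:=\{x\in2Q:|p(x)|<e^{-Mmu_n}\}$$
has measure at most $Cr^de^{-Mu_n}$. At least $n/2$ points have not been revealed yet, and their balls $B(\lambda,1)\subset2Q$ are disjoint. So for one of them
$$\frac{|Z\cap B(\lambda,1)|}{v_d}\le\frac{Cr^d}ne^{-Mu_n}\le e^{-28u_n},$$
provided that $M=M(d)$ is large. We reveal this point, and we say that the step fails if $X_\lambda\in Z$.

Given the past, each step fails with probability at most $e^{-28u_n}$. Hence the probability that at least half of the steps fail is at most $2^ne^{-7nu_n}\le e^{-6nu_n}$.

Otherwise there are $k\ge n/4$ successful steps. The evaluation functional on $H$ at each successful point has distance at least $e^{-Mmu_n}$ from the span of the earlier ones. So the Gram determinant of these $k$ functionals is at least $e^{-2Mmu_nk}$. By \eqref{unit}, all the eigenvalues of their Gram matrix are at most $e^{Cm}$. Therefore at least $k/2$ eigenvalues are not smaller than $e^{-4Mmu_n-Cm}$. Now Lemma~\ref{select} and \eqref{unit} show that $\Gamma$ is regular.

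There are at most $(eN/n)^n=e^{nu_n}$ subsets with $n$ points, and $nu_n\ge u_1\ge\log N$. So the probability that some subset is not regular is at most
$$\sum_{1\le n\le N}e^{-5nu_n}\le N^{-4}\le r^{-4d}.$$

\emph{Step 2. Construction of $P$.} Suppose that all nonempty subsets are regular. Let $\Gamma$ and $\mu$ be as in the statement, with $n=\#\Gamma\ge1$. The polynomial
\begin{equation}\label{extra}
1-\sum_{\lambda\in\Gamma'}p_\lambda w_{\lambda,\mu}
\end{equation}
is equal to $1$ at $X_\mu$ and vanishes at $X_\lambda$ for $\lambda\in\Gamma'$. Its degree is at most $Cn^{1/d}$, and on $2Q$ its modulus is at most $\exp(Cn^{1/d}u_n+C\log r)$.

Repeat the construction for $\Gamma\setminus\Gamma'$, and so on. After $i$ rounds there remain $n_i\le(7/8)^i\theta r^d$ points, so there are at most $C\log r$ rounds. Let $P$ be the product of the resulting polynomials. Since $n^{1/d}u_n\le Cr(n/r^d)^{1/(2d)}$, both $\deg P$ and $\log\sup_{2Q}|P|$ are at most
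$$C\theta^{1/(2d)}r+C\log^2r .$$
This does not exceed $\gamma r$ if $\theta$ is small and $r$ is large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P}]
Choose a finite union $K_0$ of closed cubes and $\eps>0$ such that $|K_0|>a$ and $K_0+\overline B(0,\eps)\subset K$. A small number $\gamma$, depending only on $\eps$ and $d$, will be chosen below. Take $\theta$ from Lemma~\ref{position}, and then $\delta$ from Lemma~\ref{most} for $K_0,a,\gamma,\theta$. The conclusions of both lemmas hold with probability at least $1-2r^{-4d}$.

Put $x:=X_\mu$. Fix $\xi_0\in K_0$, let $e(y):=e^{2\pi i\xi_0\cdot(y-x)}$, and define
$$g(y):=e(y)-\sum_{\lambda\in\Lambda'\setminus\{\mu\}}e(X_\lambda)L_\lambda(y)w_{\lambda,\mu}(y).$$
The spectrum of $g$ lies in $K_0$. We have $g(x)=1$ and $g(X_\lambda)=0$ for $\lambda\in\Lambda'\setminus\{\mu\}$. Let $P$ be the polynomial of Lemma~\ref{position} for $\Gamma:=(\Lambda\cap Q)\setminus(\Lambda'\cup\{\mu\})$, and put
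$$h(y):=g(y)P(y)\psi_{\eps,r}(y-x).$$
The spectrum of $h$ lies in $K$. Moreover, $h(X_\mu)=1$, and $h$ vanishes at all the other points of $A_Q$.

Write $z:=|y-x|/r$. For large $r$ we have $|g(y)|\le e^{2\gamma r}(1+z)$. Applying \eqref{remez} to a dilate of $2Q$ that contains $y$, we also get $|P(y)|\le e^{\gamma r}(C(1+z)^d)^{\gamma r}$. Hence
$$|g(y)P(y)|\le(2+z)^{C_1\gamma r},\qquad C_1=C_1(d).$$
Choose $\gamma$ so small that $3^{C_1\gamma}\le e^{1/2}$ and that $(2+z)^{C_1\gamma}\le(1+b_\eps z^2)^{1/2}$ for all $z\ge1/4$. By \eqref{peak} and \eqref{tail},
$$|h(y)|\le e^{r/2}\ \text{ if }z\le\tfrac14,\qquad|h(y)|\le e^{-cr}(1+|y-x|)^{-2d-2}\ \text{ if }z\ge\tfrac14 .$$
For large $r$ the second case includes all $y\notin Q$ and all the points $X_\lambda$ with $\lambda\notin Q$. The required estimates follow.
\end{proof}

\begin{proof}[Proof of statements \textup{(i)--(iii)} of Theorem~\ref{T2}]
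A Jordan measurable set can be approximated in measure, from inside and from outside, by finite unions of dyadic cubes. Completeness passes to subsets of $K$, while minimality and incompleteness pass to supersets. It is therefore enough to prove (i) and (ii) for each fixed $K$.

\medskip
\textbf{Step 1. Decay on heavy cubes.} Fix $K$ and $a>|K|$. We claim that there is $c>0$ such that, almost surely, the following holds with some random $\ell_1<\infty$. If $f\in PW_K$ vanishes on $X$ and $\|f\|_2\le1$, then
\begin{equation}\label{decay}
\bigl|\{x\in Q:|f(x)|\le e^{-c\ell(Q)}\}\bigr|\ge c|Q|
\end{equation}
for every $Q\in\Q_a$ that is not small and has $\ell(Q)\ge\ell_1$.

Put $\theta:=(a-|K|)/4$ and $a':=|K|+3\theta$. Let $Q$ be an $a'$-heavy cube with large side $\ell$, and put $n=n_Q$. Apply Lemma~\ref{dimension}(a) with $\kappa=\theta$, and call its constant $c_1$. The restriction map $PW_K\to\ell^2(A_Q)$ is within $\sqrt n\,e^{-c_1\ell}$ of an operator of rank at most $N:=(|K|+\theta)\ell^d$. Thus $s_j\le ne^{-2c_1\ell}$ for $j>N$. With $t:=c_1\ell$ we obtain
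$$\Phi_t(A_Q)\le N\log(1+e^tn|K|)+n^2e^{-c_1\ell}\le t(|K|+2\theta)\ell^d\le t(n-\theta\ell^d).$$
The functions $f$ under consideration satisfy $|f|^2\le m_t(\cdot\,;A_Q)$. So by Lemma~\ref{exposure}, inequality \eqref{decay} holds on $Q$ for all of them with probability at least $1-\exp(-c_0\ell^d)$.

There are at most $C\ell^{2d}$ cubes with integer vertices, side $\ell$ and $\br Q\le4\ell^2$. By the Borel--Cantelli lemma, almost surely \eqref{decay} holds for all but finitely many $a'$-heavy cubes of this kind. If $Q\in\Q_a$ is not small and $\ell(Q)$ is large, then $Q$ contains such a cube of side at least $\ell(Q)-2$, because the discarded boundary layer contains only $O(\ell(Q)^{d-1})$ points of $\Lambda$. Decreasing $c$, we obtain the claim.

\medskip
\textbf{Step 2. Proof of (i).} Let $|K|<a<D_*$, so that $\Q_a$ is long. Suppose that a nonzero $f\in PW_K$ vanishes on $X$. Normalize it so that $\|f\|_2\le1$ and $\|f\|_\infty\le1$. The small cubes and the cubes of side less than $\ell_1$ form a short family; let $G\in\B_1$ be a corresponding nonzero function. By \eqref{decay}, the nonzero function $fG$ shows that $\Q_a$ is not long. This contradiction proves (i).

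\medskip
\textbf{Step 3. Proof of (ii).} We may assume that $\Lambda$ is infinite, since otherwise (ii) is trivial. Choose $a$, $\eps>0$ and a finite union $K_1$ of closed cubes such that
$$D^*<a<|K_1|,\qquad K_1+\overline B(0,2\eps)\subset K .$$
Take $\delta$ from Proposition~\ref{P} for $K_1$ and $a$.

The family $\Q_a$ is short. Take the corresponding function in $\B_\sigma$ with a very small $\sigma$. By Lemma~\ref{spread} with $M=4/\delta$, its modulus is at most $e^{-\alpha\ell(Q')/2}$ on $MQ'$ for all $Q'\in\Q_a$. Here $\alpha$ does not depend on $\sigma$. Raising the function to the power $\lceil4/(\alpha\delta)\rceil$, we get a nonzero $F_0\in\B_{\eps/2}$ with
\begin{equation}\label{F0}
|F_0|\le e^{-2\ell(Q')/\delta}\quad\text{on }(4/\delta)Q',\qquad Q'\in\Q_a .
\end{equation}
Suppose that $Q(\mu,r/2)$ contains an $a$-heavy cube $Q'$ of side at least $\delta r/2$. Then $Q(\mu,r)\subset(4/\delta)Q'$, and \eqref{F0} gives $|F_0|\le e^{-r}$ on $Q(\mu,r)$. Since $F_0\ne0$, for a fixed $\mu$ this cannot happen for arbitrarily large $r$.

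So for $\mu\in\Lambda$ we may define $r_\mu$ as the first of the numbers $r=2^k(1+|\mu|)^{1/2}$, $k\ge0$, for which $Q(\mu,r)$ contains no $a$-heavy cube of side at least $\delta r$. Put $Q_\mu:=Q(\mu,r_\mu)$. If $k\ge1$, we have just seen that $|F_0|\le e^{-r_\mu}$ on $Q_\mu$. If $k=0$, then $Q_\mu$ is small. Multiplying $F_0$ by a function that serves the small cubes, we obtain a nonzero deterministic $F\in\B_\eps$ such that
$$|F|\le e^{-r_\mu}\quad\text{on }Q_\mu\quad\text{for all }\mu\in\Lambda .$$
The real zero set of $F$ has measure zero. So almost surely $F(X_\lambda)\ne0$ for all $\lambda$.

We have $\sum_\mu r_\mu^{-4d}\le\sum_\mu(1+|\mu|)^{-2d}<\infty$. Hence, almost surely, there is a set $\Lambda_0\subset\Lambda$ with finite complement such that Proposition~\ref{P} provides a function $h_\mu\in PW_{K_1}$ for every $\mu\in\Lambda_0$. By the choice of $F$,
$$\|Fh_\mu\|_2\le2 .$$
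The matrix $T:=(h_\mu(X_\lambda))_{\lambda,\mu\in\Lambda_0}$ satisfies $\|T-I\|\le1/2$ as an operator on $\ell^1(\Lambda_0)$, so it is invertible. Fix $\lambda_0\in\Lambda_0$, and let $(b_\mu)\in\ell^1(\Lambda_0)$ be the preimage of the unit vector at $\lambda_0$. The series
$$f:=\sum_{\mu\in\Lambda_0}b_\mu Fh_\mu$$
converges in $PW_{K_1+\overline B(0,\eps)}$, and hence pointwise. We have $f(X_{\lambda_0})=F(X_{\lambda_0})\ne0$, and $f(X_\lambda)=0$ for all the other $\lambda\in\Lambda_0$.

Only finitely many points of $X$, say $k$ of them, are not yet zeros. For each such point $x$, multiply $f(y)$ by $\sin(2\pi\eps(y_1-x_1)/k)$. The result is a nonzero function in $PW_K$ that vanishes on $X$. Thus $\E(X)$ is incomplete.

To prove minimality, fix $\lambda\in\Lambda$. Almost surely, the space of the functions in $PW_K$ that vanish on $X\setminus\{X_\lambda\}$ is nontrivial. Their common real zero set has measure zero and is independent of $X_\lambda$. By Fubini's theorem it almost surely does not contain $X_\lambda$. This holds for each of the countably many $\lambda$, so $\E(X)$ is minimal.

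\medskip
\textbf{Step 4. Proof of (iii).} If $D^*=0$, then $R(X)=0$ by (ii). Conversely, consider the almost sure event on which the claim of Step 1 holds for all rational $a$ and all balls $K=B(0,\sigma_0)$ with rational $\sigma_0$ and $|K|<a$. Suppose that $R(X)=0$, and fix such $a$ and $K$.

For every $\sigma\le\sigma_0$ there is a nonzero $f\in PW_{B(0,\sigma)}$ that vanishes on $X$, with $\|f\|_2\le1$ and $\|f\|_\infty\le1$. It satisfies \eqref{decay}, with $c$ and $\ell_1$ independent of $\sigma$. If $\sigma$ is small, Lemma~\ref{spread} gives $|f|\le e^{-\alpha c\ell(Q)/2}$ on all the cubes covered by \eqref{decay}. The power of $f$ with exponent $\lceil2/(\alpha c)\rceil$ shows that these cubes form a short family. The remaining cubes of $\Q_a$ are small or have bounded sides. So $\Q_a$ is short for every rational $a>0$, that is, $D^*=0$.
\end{proof}

\section{Appendix}

It remains to compare the densities. No randomness is involved here. The length of the shadow of a cube $Q$ is between $\ell(Q)/2$ and $\sqrt d\,\ell(Q)$.

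\begin{proof}[Proof of \eqref{chain}]
A short family is not long, and $\Q_a$ decreases as $a$ grows. Hence $D_*\le D^*$.

\medskip
\textbf{The inequality $\Dv\le D_*$.} Let $F\in\B_\sigma$ and $F(x_0)\ne0$, where $x_0\in\R^d$. For a unit vector $e$ and nonreal $\zeta$ we have the Poisson inequality
$$\log|F(x_0+\zeta e)|\le2\pi\sigma|\operatorname{Im}\zeta|+\frac1\pi\int_\R\frac{|\operatorname{Im}\zeta|}{|t-\zeta|^2}\log|F(x_0+te)|\,dt .$$
Average it over the circle $|\zeta|=1$ and use subharmonicity. This gives
$$\int_\R\log\frac1{|F(x_0+te)|}\,\frac{dt}{1+t^2}\le C,$$
uniformly in $e$. Integrating over $e$, we get
$$\int_{\R^d}\log\frac1{|F(x)|}\,\frac{dx}{(1+|x|)^{d+1}}<\infty .$$
If $|F|\le e^{-c\ell(Q_k)}$ on a portion $c$ of each of the disjoint cubes $Q_k$, it follows that $\sum_k(\ell(Q_k)/\br{Q_k})^{d+1}<\infty$. Hence $\Q_a$ is long for $a<\Dv$.

\medskip
\textbf{The inequality $D^*\le\Dr$.} Let $a>a'>\Dr$. We first check that
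\begin{equation}\label{ratio}
\ell(Q)/\br Q\to0\quad\text{as }\br Q\to\infty,\quad Q\in\Q_a .
\end{equation}
Otherwise there are cubes $Q\in\Q_a$ with $\br Q$ arbitrarily large and $\ell(Q)\ge c\br Q$. Divide each of them into $M^d$ equal cubes, and discard those that meet $B(0,\ell(Q)/M)$. If $M$ is a large constant, the discarded cubes contain at most $(a-a')|Q|$ points of $\Lambda$. So one of the remaining cubes is $a'$-heavy. Its shadow lies in $[c\br Q/M,\br Q]$ and its side is at least $c\br Q/M$. A sufficiently sparse sequence of such cubes contradicts $a'>\Dr$.

For $Q\in\Q_a$ put $t_Q:=\br Q-1$. The interval $I_Q:=[t_Q-\sqrt d\,\ell(Q),t_Q]$ contains the shadow of $Q$. For each $j\ge j_0$, where $j_0$ is large, apply the Vitali covering lemma to the cubes with $2^j\le\br Q<2^{j+1}$. It selects cubes $Q_i$ with disjoint intervals $I_{Q_i}$ such that every $I_Q$ in this range meets some $I_{Q_i}$ with $\ell(Q_i)\ge\ell(Q)/2$.

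By \eqref{ratio}, intervals that come from different $j$ in the same residue class modulo $3$ are disjoint. Since $a>\Dr$, the sum of $(\ell(Q_i)/\br{Q_i})^2$ over all the selected cubes is finite. By \eqref{ratio} again, the function
$$\Omega(t):=\sup_i\bigl((3\sqrt d+2)\ell(Q_i)-|t-t_{Q_i}|\bigr)_+$$
is finite and $1$-Lipschitz, and
$$\int_0^\infty\frac{\Omega(t)}{1+t^2}\,dt\le C\sum_i\Bigl(\frac{\ell(Q_i)}{\br{Q_i}}\Bigr)^2<\infty .$$
We have $\Omega(|x|)\ge\ell(Q)$ for $x\in Q$ whenever $Q\in\Q_a$ and $\br Q\ge2^{j_0}$. The other cubes of $\Q_a$ have bounded sides. By Theorem~\ref{B}, the family $\Q_a$ is short.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Theorem~\ref{T2} it suffices to show that $\Dr\le D(\rho)\le\Dv$. Fix a small $\tau>0$. The constants $c,C$ below depend on $d$ and $\sup\rho$, but not on $\tau$.

\medskip
\textbf{The inequality $\Dr\le D(\rho)$.} Let $0<a<\Dr$, and let $Q_k$ be cubes as in the definition of $\Dr$. Their shadows are disjoint, so the small cubes contribute at most $C\int_0^\infty(1+t)^{-3/2}dt$ to the divergent series. We discard them. Then $\ell(Q_k)\to\infty$, and by \eqref{profile} the mean of $\rho(|x|)$ over $Q=Q_k$ is at least $a-\tau$ for large $k$.

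Write $\ell=\ell(Q)$ and
$$Q^\circ:=\{x\in Q:\dist(x,\partial Q)>\tau\ell,\ |x|\ge\sqrt\tau\,\ell\}.$$
Then $|Q\setminus Q^\circ|\le C\sqrt\tau\,|Q|$. For $0\le s\le\tau\ell$, the map $x\mapsto x+sx/|x|$ sends $Q^\circ$ injectively into $Q$, and its Jacobian lies between $1$ and $1+C\sqrt\tau$. Therefore
$$\int_{Q^\circ}\rho(|x|+s)\,dx\ge(a-C\sqrt\tau)|Q| .$$
Averaging in $s$, we find $x\in Q^\circ$ such that the mean of $\rho$ over $[|x|,|x|+\tau\ell]$ is at least $a-C\sqrt\tau$. This interval lies in the shadow of $Q$. The intervals obtained for different $k$ are thus disjoint, and their series diverges. Hence $D(\rho)\ge a-C\sqrt\tau$.

\medskip
\textbf{The inequality $D(\rho)\le\Dv$.} Let $0<a<D(\rho)$, and let $I_k$ be intervals as in the definition of $D(\rho)$. As before, we discard those with $|I_k|\le\br{I_k}^{1/2}$, so that $|I_k|\to\infty$. Remove from $I_k$ its initial part of length $\tau|I_k|$, and cut the rest into $\lceil\tau^{-2}\rceil$ equal pieces. On one of the pieces, call it $I$, the mean of $\rho$ is at least $a-C\tau$. Moreover, $|I|\ge c\tau^2|I_k|$ and $|I|\le\tau\inf I$.

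The shell $S:=\{x:|x|\in I\}$ has volume at least $c|I|\br I^{d-1}$. The mean of $\rho(|x|)$ over $S$ is at least $a-C\tau$, because $t^{d-1}$ varies on $I$ by a factor of at most $1+C\tau$. Consider the cubes of a grid of side $\tau|I|$ that are contained in $S$. They cover all of $S$ except a portion $C\tau$, so the mean of $\rho(|x|)$ over their union is at least $a-C_1\tau$ for some constant $C_1$.

Since $\rho$ is bounded, on at least a portion $c\tau$ of these cubes the mean is at least $a-(C_1+1)\tau$. For large $k$ the latter cubes are $(a-(C_1+2)\tau)$-heavy by \eqref{profile}. Summing over them, we get
$$\sum\Bigl(\frac{\ell(Q)}{\br Q}\Bigr)^{d+1}\ge\frac{c\tau^2|I|\,|S|}{\br I^{d+1}}\ge c\tau^6\Bigl(\frac{|I_k|}{\br{I_k}}\Bigr)^2 .$$
The shells for different $k$ are disjoint, so $\Dv\ge a-(C_1+2)\tau$.

Letting $\tau\to0$ in both parts completes the proof.
\end{proof}

\begin{thebibliography}{99}

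\bibitem{Berg} A. Bergman, \emph{A remark on the Beurling--Malliavin theorem in several variables}, arXiv:2512.07271.

\bibitem{BFLT} S. Bertolini, E. Florit-Simon, L. Liehr and M. A. Taylor, \emph{Universal completeness of exponentials}, arXiv:2609.20805.

\bibitem{BM62} A. Beurling and P. Malliavin, \emph{On Fourier transforms of measures with compact support}, Acta Math. 107 (1962), 291--309.

\bibitem{BM67} A. Beurling and P. Malliavin, \emph{On the closure of characters and the zeros of entire functions}, Acta Math. 118 (1967), 79--93.

\bibitem{BS} A. Borichev and M. Sodin, \emph{The Bargmann--Fock excess for the randomly perturbed lattice}, arXiv:2612.20299.

\bibitem{BG} Yu. A. Brudnyi and M. I. Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Math. USSR-Izv. 7 (1973), 345--356.

\bibitem{CL} G. Chistyakov and Yu. Lyubarskii, \emph{Random perturbations of exponential Riesz bases in $L^2(-\pi,\pi)$}, Ann. Inst. Fourier 47 (1997), 201--255.

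\bibitem{CLP} G. Chistyakov, Yu. Lyubarskii and L. Pastur, \emph{On completeness of random exponentials in the Bargmann--Fock space}, J. Math. Phys. 42 (2001), 3754--3768.

\bibitem{Cohen} A. Cohen, \emph{Fractal uncertainty in higher dimensions}, Ann. of Math. (2) 202 (2025), 265--307.

\bibitem{Gh} S. Ghosh, \emph{Determinantal processes and completeness of random exponentials: the critical case}, Probab. Theory Related Fields 163 (2015), 643--665.

\bibitem{GT} S. A. Goreinov and E. E. Tyrtyshnikov, \emph{The maximal-volume concept in approximation by low-rank matrices}, Contemp. Math. 280 (2001), 47--51.

\bibitem{Hor} L. H\"ormander, \emph{Convolution equations in convex domains}, Invent. Math. 4 (1968), 306--317.

\bibitem{Koosis} P. Koosis, \emph{The Logarithmic Integral II}, Cambridge University Press, 1992.

\bibitem{L64} H. J. Landau, \emph{A sparse regular sequence of exponentials closed on large sets}, Bull. Amer. Math. Soc. 70 (1964), 566--569.

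\bibitem{L67} H. J. Landau, \emph{Necessary density conditions for sampling and interpolation of certain entire functions}, Acta Math. 117 (1967), 37--52.

\bibitem{OU} A. Olevskii and A. Ulanovskii, \emph{Functions with Disconnected Spectrum}, University Lecture Series 65, Amer. Math. Soc., 2016.

\bibitem{SU} K. Seip and A. Ulanovskii, \emph{The Beurling--Malliavin density of a random sequence}, Proc. Amer. Math. Soc. 125 (1997), 1745--1749.

\bibitem{SKKS} N. Srinivas, A. Krause, S. Kakade and M. Seeger, \emph{Information-theoretic regret bounds for Gaussian process optimization in the bandit setting}, IEEE Trans. Inform. Theory 58 (2012), 3250--3265.

\bibitem{Ul} A. Ulanovskii, \emph{Sparse systems of functions closed on large sets in $\R^N$}, J. London Math. Soc. (2) 63 (2001), 428--440.

\bibitem{Vas} I. Vasilyev, \emph{The Beurling and Malliavin theorem in several dimensions}, Math. Ann. 391 (2025), 6057--6072.

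\bibitem{Wei} L. Wei, \emph{Radial Beurling--Malliavin multipliers: a characterization and sharp logarithmic criteria}, arXiv:2611.35593.

\end{thebibliography}

\end{document}
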